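\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\def\A{\mathsf{A}}
\def\B{\mathsf{B}}
\def\E{\mathcal{E}}
\def\K{\mathcal{K}}
\def\C{\mathbb{C}}
\def\H{\mathrm{H}}
\def\tr{\operatorname{tr}}

\begin{document}

\title{Markov traces, closed pure braids and the unlink}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Kauffman polynomial detects the unlink among all links whose braid index equals their number of components. For the Homflypt polynomial, and for the invariant of the algebra of braids and ties, the same statement on $n$ strands is equivalent to the faithfulness of the Jones representation of $B_n$; it thus holds for $n\le4$. We also answer the question of integrability raised for the algebra of braids and ties: its relative traces produce commuting transfer matrices, and we find all its invertible solutions of the Yang--Baxter equation with spectral parameters.
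\end{abstract}

\maketitle

\section{Introduction}

In \cite{AJ}, F. Aicardi and J. Juyumaya constructed a Markov trace on the algebra of braids and ties $\E_n(u)$, and derived from it a three--variable link invariant $\bar\Delta$ extending the Homflypt polynomial. Their paper closes with two questions: how strong the invariant is, and whether the algebra underlies an integrable model. Invariants of this kind have since been expressed through the Homflypt polynomials of sublinks \cite{CJKL,PW}, and Kauffman analogues have been defined \cite{AJK}.

\smallbreak

The basic test of strength is whether an invariant recognizes the $n$--component unlink $U_n$. The Jones polynomial fails it \cite{EKT}. We study the test on closed $n$--braids. J. Birman and W. Menasco proved that only the trivial $n$--braid closes to $U_n$ \cite{BM}; see also \cite{GW}. The trivial braid is recognized by link homology theories \cite{BG}, and by the infinite family of Homflypt polynomials of all closures of all cablings \cite{BN}. Our main result, Theorem \ref{main}, says that one classical polynomial of the closure is enough, for every $n$:

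\smallbreak
\noindent{\it If the closure of $\beta\in B_n$ has the Kauffman polynomial of $U_n$, then $\beta=1$.}
\smallbreak

For $\bar\Delta$ and for the Homflypt polynomial we determine the braids that escape detection: they form the kernel of the representation of $B_n$ in $\E_n(u)$ and in the Hecke algebra, respectively (Theorem \ref{kernel}). Hence either invariant passes the test if and only if the Jones representation is faithful (Theorem \ref{equiv}). S. Bigelow related an unfaithful representation to links with trivial polynomial in \cite{Bi2}; on closed pure braids the relation turns out to be an equivalence.

\smallbreak

The method is to make the Markov trace positive definite on a Zariski dense set of parameters. There the unlink has the extremal value, and one scalar equation forces an equation in the algebra. The use of unitarity to bound a link polynomial by the braid index is due to V. Jones \cite[Section 15]{Jo}, and positivity of the Hecke and Birman--Murakami--Wenzl traces was studied by H. Wenzl \cite{We1,We2}. We give a direct proof of the positivity we need. The deep ingredient of Theorem \ref{main} is the linearity theorem of Bigelow and D. Krammer \cite{Bi1,Kr}. We do not decide whether any of these invariants detects the unlink, or the unknot, among arbitrary links. Nor do we decide the faithfulness of the Jones representation for $n\geq5$.

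\smallbreak

As for the second question, the relative traces of \cite{AJ} do yield commuting transfer matrices (Theorem \ref{transfer}). On the other hand, no regular solution of the Yang--Baxter equation in $\E_n(u)$ depends on the Hecke part of the algebra (Theorem \ref{ybe} and Corollary \ref{regular}).

\smallbreak

The paper is organized as follows. Section 2 fixes the notation and isolates the positivity argument. Section 3 recalls the algebras, and Section 4 proves that their traces are positive. The detection theorems are in Section 5 and the integrable model is in Section 6. Section 7 contains two comments.

\section{Notations and background}

\subsection{}
We write $\sigma_1,\dots,\sigma_{n-1}$ for the generators of $B_n$, $e(\beta)$ for the exponent sum of $\beta$, and $\widehat\beta$ for its closure. A pure braid is \emph{Brunnian} if it becomes trivial when any one strand is deleted. For $n\ge3$ these braids form a non--central normal subgroup of $B_n$. By a theorem of D. Long \cite{Lo}, two non--central normal subgroups of $B_n$ have non--trivial intersection.

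For set--partitions $I,J$ of $\{1,\dots,n\}$, we write $|I|$ for the number of blocks, $I\preceq J$ if $I$ refines $J$, and $I\ast J$ for the join.

\subsection{}
Let $\Lambda$ be a commutative $\C$--algebra with a conjugate--linear involution $*$. A \emph{real point} of $\Lambda$ is a $\C$--algebra homomorphism $p:\Lambda\to\C$ such that $p(f^*)=\overline{p(f)}$. Let $\mathcal A$ be a $\Lambda$--algebra with a finite basis $\{b_i\}$ and an anti--involution $*$ extending that of $\Lambda$.

We call a $\Lambda$--linear map $\tau:\mathcal A\to\Lambda$ \emph{positive} if $\tau(x^*)=\tau(x)^*$ for all $x$, and there is a set $\Omega$ of real points such that:
\begin{enumerate}
\item[(a)] no non--zero element of $\Lambda$ vanishes at every $p\in\Omega$;
\item[(b)] the Hermitian matrix $\big(p(\tau(b_ib_j^*))\big)_{i,j}$ is positive definite for every $p\in\Omega$.
\end{enumerate}

\begin{lemma}\label{rigid}
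Let $\tau$ be positive and let $w\in\mathcal A$ satisfy $ww^*=1$. If $\tau(w)+\tau(w)^*=2\tau(1)$, in particular if $\tau(w)=\tau(1)$, then $w=1$.
\end{lemma}

\begin{proof}
Write $w-1=\sum x_ib_i$. Then
$$
\sum_{i,j}x_ix_j^*\,\tau(b_ib_j^*)=\tau\big((w-1)(w-1)^*\big)=2\tau(1)-\tau(w)-\tau(w)^*=0 .
$$
By (b), $p(x_i)=0$ for all $i$ and all $p\in\Omega$. By (a), every $x_i$ is zero.
\end{proof}

\section{The algebras}

\subsection{}\label{bt}
The algebra $\E_n=\E_n(u)$ has generators $T_i,E_i$, for $1\le i<n$. The $T_i$ satisfy the braid relations, the $E_i$ are commuting idempotents, and $E_i$ commutes with $T_j$ whenever $|i-j|\neq1$. The remaining relations are
\begin{gather}
T_i^2=1+(u-1)E_i(1+T_i),\label{quad}\\
E_iE_jT_i=T_iE_iE_j=E_jT_iE_j,\qquad E_iT_jT_i=T_jT_iE_j\qquad(|i-j|=1).\label{mixed}
\end{gather}
It follows that
\begin{equation}\label{inv}
T_i^{-1}=T_i+(u^{-1}-1)E_i(1+T_i).
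\end{equation}
Setting $E_i=1$ gives the Hecke algebra $\H_n$. We denote by $\pi:B_n\to\E_n^\times$ the representation $\sigma_i\mapsto T_i$, and by $\pi_{\H}$ its composition with $\E_n\to\H_n$. The latter is the \emph{Jones representation}.

We use the following facts.
\begin{enumerate}
\item[(i)] (Ryom--Hansen \cite{RH}) There are commuting idempotents $E_I$, indexed by set--partitions, such that the elements $T_wE_I$, $w\in S_n$, form a basis. Each $E_I$ is a product of conjugates of the $E_i$ by braids, and $E_i$ corresponds to the partition whose only non--trivial block is $\{i,i+1\}$. Moreover $E_IE_J=E_{I\ast J}$ and $T_i^{\pm1}E_I=E_{s_i(I)}T_i^{\pm1}$.

\item[(ii)] (\cite[Corollary 1]{AJ}) $\E_{n+1}$ is spanned by the elements $XGZ$, with $X,Z\in\E_n$ and $G\in\{1,T_n,E_n,E_nT_n\}$.

\item[(iii)] (\cite[Definition 2, Theorem 2]{AJ}) There are $\E_{n-1}$--bimodule maps $\varrho_n:\E_n\to\E_{n-1}$, the \emph{relative traces}, with
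$$
\varrho_n(1)=1,\qquad\varrho_n(T_{n-1})=\varrho_n(E_{n-1}T_{n-1})=\A,\qquad\varrho_n(E_{n-1})=\B .
$$
They satisfy $\varrho_{n-1}\varrho_n(GY)=\varrho_{n-1}\varrho_n(YG)$ for $G\in\{T_{n-1},E_{n-1}\}$ and $Y\in\E_n$.

If $w(n)\ne n$, then $\varrho_n(T_wE_I)$ is $\A$ times a word in the generators and an idempotent $E_J$. If $w(n)=n$, it equals $T_wE_{I\backslash n}$ when $\{n\}$ is a block of $I$, and $\B\,T_wE_{I\backslash n}$ otherwise.

\item[(iv)] (\cite[Theorem 3]{AJ}) The maps $\rho_n=\varrho_2\circ\cdots\circ\varrho_n$ are traces.
\end{enumerate}
By (i) and \eqref{quad}, the structure constants of the basis are polynomials in $u$. Hence $\E_n$ is defined and free over $\C[u^{\pm1}]$, and by (iii) the trace takes values in $\C[u^{\pm1},\A,\B]$.

Let $\lambda$ be the element denoted $\sqrt{\mathsf L}$ in \cite{AJ}, so that
\begin{equation}\label{Adef}
\A=\frac{(u-1)\B}{1-\lambda^2u},\qquad
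\varrho_n(T_{n-1}^{-1})=\varrho_n(E_{n-1}T_{n-1}^{-1})=\lambda^2\A .
\end{equation}
The invariant of Aicardi and Juyumaya is
\begin{equation}\label{Delta}
\bar\Delta(\widehat\beta)=(\lambda\A)^{1-n}\,\rho_n\big(\lambda^{e(\beta)}\pi(\beta)\big).
\end{equation}
For $\B=1$ the trace $\rho_n$ factors through the Ocneanu trace of $\H_n$, and \eqref{Delta} becomes the Homflypt polynomial $P$.

\subsection{}\label{bmw}
Put $\Lambda_\K=\C[a^{\pm1},z,\delta]/\big(a-a^{-1}-z(\delta-1)\big)$. This is a subring of $\C(a,\delta)$. Let $\K_n$ be the $\Lambda_\K$--algebra of framed unoriented $(n,n)$--tangles modulo Kauffman's relations in Dubrovnik form. That is, $D_+-D_-=z(D_0-D_\infty)$, a positive curl is a factor $a$, and a trivial circle is a factor $\delta$. Closing a tangle defines $\tr:\K_n\to\Lambda_\K$, with $\tr(1)=\delta^n$. The Kauffman polynomial of a closed braid is
\begin{equation}\label{F}
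F(\widehat\beta)=\delta^{-1}\tr\big(a^{-e(\beta)}\beta\big),\qquad\text{so that}\qquad F(U_n)=\delta^{n-1}.
\end{equation}

We use the following facts.
\begin{enumerate}
\item[(v)] (Morton--Wassermann \cite{MW}) $\K_n$ is the Birman--Murakami--Wenzl algebra. It is free over $\Lambda_\K$, with a basis of tangles $b_d$ without closed components, one for each pairing $d$ of the $2n$ endpoints. If $z=q-q^{-1}$, it has a character with $\sigma_i\mapsto q$.

\item[(vi)] (Bigelow \cite{Bi1}, Krammer \cite{Kr}, Zinno \cite{Zi}) The Lawrence--Krammer representation is faithful. After rescaling the generators and renaming the parameters, it factors through $\K_n$. In particular, a braid of exponent sum zero that equals $1$ in $\K_n$ is trivial.
\end{enumerate}

\section{Positivity of the Markov traces}

\subsection{}
Reflection in the middle horizontal plane reverses products of tangles and sends a braid to its inverse. It respects Kauffman's relations if we set
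$$
a^*=a^{-1},\qquad z^*=-z,\qquad\delta^*=\delta .
$$
Thus it defines a conjugate--linear anti--involution $*$ of $\K_n$.

\begin{proposition}\label{posK}
The trace $\tr$ is positive.
\end{proposition}

\begin{proof}
The closure of $x^*$ is the mirror image of the closure of $x$, so $\tr(x^*)=\tr(x)^*$. For real $\theta$ and real $t>1$, a real point is given by
$$
a=e^{i\theta},\qquad\delta=t,\qquad z=\frac{2i\sin\theta}{t-1}.
$$
At $\theta=0$ we have $a=1$ and $z=0$, and a link with $c$ components has the value $t^c$. The closure of $b_db_{d'}^*$ has $n$ components if $d=d'$, and fewer otherwise. There are $(2n-1)!!$ pairings. Hence, for a fixed $t_0>(2n-1)!!$, the Gram matrix at $(\theta,t)=(0,t_0)$ is strictly diagonally dominant, and so it is positive definite.

By continuity it stays positive definite on a rectangle $\Omega$ around $(0,t_0)$. A rational function of $(a,\delta)$ vanishing on the product of an arc and an interval is zero. Therefore (a) holds too.
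\end{proof}

\subsection{}
We now consider $\E_n$ over
$$
\Lambda_\E=\C\big[u^{\pm1},\lambda^{\pm1},\B,(1-\lambda^2u)^{-1}\big],\qquad u^*=u^{-1},\quad\lambda^*=\lambda^{-1},\quad\B^*=\B .
$$
From \eqref{Adef} we get $\A^*=\lambda^2\A$.

\begin{lemma}\label{star}
There is an anti--involution of $\E_n$, extending that of $\Lambda_\E$, with $T_i^*=T_i^{-1}$ and $E_i^*=E_i$. It satisfies $E_I^*=E_I$ and $\rho_n(x^*)=\rho_n(x)^*$.
\end{lemma}

\begin{proof}
Relation \eqref{quad} is equivalent to the pair of relations
$$
(1-E_i)(T_i^2-1)=0,\qquad E_i(T_i-u)(T_i+1)=0 .
$$
These are preserved when $T_i$ and $u$ are both inverted. By \eqref{inv}, the first relations in \eqref{mixed} hold with $T_i^{-1}$ in place of $T_i$. The last relation in \eqref{mixed} is sent to $T_i^{-1}T_j^{-1}E_i=E_jT_i^{-1}T_j^{-1}$, which is equivalent to it. The other relations are plainly preserved. So $*$ exists, and $E_I^*=E_I$ by (i).

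Put $\rho'_n(x)=\rho_n(x^*)^*$. These are compatible linear traces with $\rho'_n(1)=1$. For $X\in\E_n$, \eqref{Adef} gives
$$
\rho'_{n+1}(XT_n)=\rho'_{n+1}(XE_nT_n)=(\lambda^2\A)^*\rho'_n(X)=\A\,\rho'_n(X).
$$
Likewise $\rho'_{n+1}(XE_n)=\B\rho'_n(X)$. By (ii) and induction on $n$, these rules determine the traces. Hence $\rho'_n=\rho_n$.
\end{proof}

\begin{proposition}\label{posE}
The trace $\rho_n$ on $\E_n$ is positive. So is the Ocneanu trace on $\H_n$, over $\Lambda_\E/(\B-1)$.
\end{proposition}

\begin{proof}
The conditions $|u|=|\lambda|=1$, $\lambda^2u\ne1$ and $\B\in\mathbb R$ define real points. As in Proposition \ref{posK}, it suffices to find one of them at which the Gram matrix is positive definite. We take $u=1$, $\lambda=i$ and $\B=1/n$.

At this point $\A=0$ and the $T_w$ multiply as in $S_n$. By (iii), $\rho_n(T_wE_I)=0$ for $w\neq1$, while $\rho_n(E_I)=\B^{\,n-|I|}$. Therefore
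$$
\rho_n\big(T_wE_I(T_vE_J)^*\big)=\rho_n\big(T_{v^{-1}w}E_{I\ast J}\big)=
\begin{cases}
n^{|I\ast J|-n}&\text{if }v=w,\\
0&\text{otherwise.}
\end{cases}
$$
For a map $f$ from $\{1,\dots,n\}$ to itself, let $I_f$ be its partition into fibres. The number $n^{|I\ast J|}$ counts the maps $f$ with $I\preceq I_f$ and $J\preceq I_f$. So, for complex numbers $x_I$,
$$
\sum_{I,J}x_I\overline{x_J}\,n^{|I\ast J|}=\sum_f\Big|\sum_{I\preceq I_f}x_I\Big|^2 .
$$
Every partition is of the form $I_f$. By M\"obius inversion, the right--hand side vanishes only when all $x_I$ do.

For $\H_n$, Lemma \ref{star} descends to the quotient with $\B=1$. At $u=1$, $\lambda=i$, the Gram matrix of the basis $\{T_w\}$ is the identity.
\end{proof}

\section{Applications to link invariants}

\subsection{}
We begin with the Kauffman polynomial.

\begin{theorem}\label{main}
Let $n\ge1$ and $\beta\in B_n$. The following are equivalent:
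\begin{enumerate}
\item[(1)] $\beta=1$;
\item[(2)] $F(\widehat\beta)=a^kF(U_n)$ for some integer $k$;
\item[(3)] the Kauffman polynomials of $\widehat\beta$ and of its mirror image add up to $2F(U_n)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (1) implies (2) and (3). Assume (2) or (3), putting $k=0$ in the latter case. Let $w=a^{-e(\beta)-k}\beta\in\K_n$, so that $ww^*=1$.

The polynomial of the mirror image of $\widehat\beta$ is $F(\widehat\beta)^*$. Hence, by \eqref{F}, in both cases
$$
\tr(w)+\tr(w)^*=2\delta^n=2\tr(1).
$$
Proposition \ref{posK} and Lemma \ref{rigid} give $w=1$, that is, $\beta=a^{e(\beta)+k}$ in $\K_n$.

Applying the character in (v), we obtain $q^{e(\beta)}=a^{e(\beta)+k}$. Since $a$ and $q$ are algebraically independent, $e(\beta)=k=0$. Thus $\beta=1$ in $\K_n$, and $\beta$ is trivial by (vi).
\end{proof}

Recall the Morton--Franks--Williams inequality \cite{Mo,FW}, which bounds the braid index of a link from below in terms of its Homflypt polynomial. For the polynomial of $U_n$ the bound is $n$.

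\begin{corollary}
Let $L$ be a link with $F(L)=F(U_n)$.
\begin{enumerate}
\item[(1)] Either $L=U_n$, or the braid index of $L$ is greater than $n$.
\item[(2)] If also $P(L)=P(U_n)$, and the Morton--Franks--Williams inequality is sharp for $L$, then $L=U_n$.
\end{enumerate}
\end{corollary}

\begin{proof}
A link of braid index at most $n$ is a closed $n$--braid, by stabilization. So Theorem \ref{main} gives (1), and (2) follows from (1).
\end{proof}

\subsection{}
We turn to $\bar\Delta$ and $P$.

\begin{theorem}\label{kernel}
Let $\beta\in B_n$. Then $\bar\Delta(\widehat\beta)=\bar\Delta(U_n)$ if and only if $\pi(\beta)=1$. Likewise, $P(\widehat\beta)=P(U_n)$ if and only if $\pi_\H(\beta)=1$. In particular, each of the two conditions defines a subgroup of $B_n$.
\end{theorem}

\begin{proof}
Put $w=\lambda^{e(\beta)}\pi(\beta)$, so that $ww^*=1$. By \eqref{Delta}, the equality $\bar\Delta(\widehat\beta)=\bar\Delta(U_n)$ means $\rho_n(w)=1$. By Proposition \ref{posE} and Lemma \ref{rigid}, this is equivalent to $w=1$.

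The character $T_i\mapsto u$, $E_i\mapsto1$ sends $w$ to $(\lambda u)^{e(\beta)}$ and $\pi(\beta)$ to $u^{e(\beta)}$. So each of the equalities $w=1$ and $\pi(\beta)=1$ forces $e(\beta)=0$, and they are equivalent. The proof for $P$ is the same, in $\H_n$.
\end{proof}

\begin{theorem}\label{equiv}
For each $n$, the following are equivalent:
\begin{enumerate}
\item[(1)] the Jones representation $\pi_\H$ of $B_n$ is faithful;
\item[(2)] the representation $\pi$ of $B_n$ in $\E_n$ is faithful;
\item[(3)] $P$ detects $U_n$ among closed $n$--braids;
\item[(4)] $\bar\Delta$ detects $U_n$ among closed $n$--braids.
\end{enumerate}
All four statements hold for $n\le4$.
\end{theorem}

\begin{proof}
By Theorem \ref{main}, $\widehat\beta=U_n$ only for $\beta=1$. So Theorem \ref{kernel} shows that (1) is equivalent to (3), and (2) to (4). Also (1) implies (2), because $\pi_\H$ factors through $\pi$.

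Suppose that $N=\ker\pi_\H$ is non--trivial. The exponent sum vanishes on $N$, so $n\ge3$ and $N$ is not central. By Long's theorem, $N$ contains a Brunnian braid $\beta\neq1$. We claim that $\pi(\beta)=1$, so that (2) fails.

M\"obius inversion produces orthogonal idempotents $\mathbb E_I$, with sum $1$, such that $E_J=\sum_{I\succeq J}\mathbb E_I$. By (i), they satisfy $T_i^{\pm1}\mathbb E_I=\mathbb E_{s_i(I)}T_i^{\pm1}$. It suffices to prove that $\pi(\beta)\mathbb E_I=\mathbb E_I$ for every $I$.

If $I$ has a single block, then $\mathbb E_I$ is central and the elements $T_i\mathbb E_I$ satisfy the Hecke relations. The equality then follows from $\beta\in N$.

Otherwise, colour the strands of $\beta$ by the blocks of $I$, and order the colours. If $i$ and $i+1$ lie in different blocks of a partition $J$, then $E_i\mathbb E_J=0$, so $T_i\mathbb E_J=T_i^{-1}\mathbb E_J$ by \eqref{inv}. Hence $\pi(\beta)\mathbb E_I$ does not change when a crossing between strands of different colours is switched. We may thus arrange that the smaller colour always passes over. The braid then lies in separate layers, one for each colour. Each layer is a proper sub--braid of $\beta$, hence trivial. The new braid is therefore trivial, and the claim is proved.

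Finally, $\pi_\H$ contains the Burau representation. This is faithful for $n\le3$ by \cite{MP}, and for $n=4$ by the recent theorem of V. Bharathram, J. Birman and T. Brendle \cite{BBB}.
\end{proof}

\section{The integrable model}

\subsection{}
In this subsection $u$ is a complex number different from $0$ and $\pm1$. Write $T,E$ for the generators of $\E_2$. For $R\in\E_2$, let $R_i$ be its copy in the generators $T_i,E_i$. Let $X\subset\C$ be a connected open set. We look for meromorphic, generically invertible maps $R:X\times X\to\E_2$ such that
\begin{equation}\label{YBE}
R_1(x,y)\,R_2(x,w)\,R_1(y,w)=R_2(y,w)\,R_1(x,w)\,R_2(x,y).
\end{equation}

\begin{theorem}\label{ybe}
Up to a scalar function, the solutions of \eqref{YBE} are the following:
\begin{enumerate}
\item[(I)] $R=b(x,y)(1-E)T+E\,g(x,y)$, where $b\ne0$ is arbitrary and $g$ is an invertible solution of \eqref{YBE} in the Hecke algebra;
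\item[(II)] $R=1+\big(\varphi(x)/\varphi(y)-1\big)E$;
\item[(III)] $R=1+\big(\xi(x)-\xi(y)\big)\big((1-E)T\pm E\big)$.
\end{enumerate}
Here $\varphi\neq0$ and $\xi$ are arbitrary meromorphic functions.
\end{theorem}

\begin{proof}
The algebra $\E_3$ maps onto $\C S_3$ by $E_i\mapsto0$, and onto $\H_3$ by $E_i\mapsto1$. For $\varepsilon\in\{u,-1\}$ it also has a module with basis $v_1,v_2,v_3$, on which:
\begin{itemize}
\item $T_1$ exchanges $v_1$ and $v_2$, and multiplies $v_3$ by $\varepsilon$;
\item $T_2$ exchanges $v_2$ and $v_3$, and multiplies $v_1$ by $\varepsilon$;
\item $E_1$ and $E_2$ are the coordinate projections on $v_3$ and $v_1$.
\end{itemize}
These two modules are simple and non--isomorphic, and they factor through neither quotient. Since $\dim\E_3=30=6+6+9+9$, we get
$$
\E_3\cong\C S_3\oplus\H_3\oplus M_3(\C)\oplus M_3(\C).
$$

Write $R=(1-E)(\alpha+bT)+Eg$, with $g$ a polynomial in $T$. Let $f_+$ and $f_-$ be the values of $g$ at $T=u$ and $T=-1$, and put $r=f_+/f_-$. Unprimed, primed and doubly primed letters denote values at $(x,y)$, $(x,w)$ and $(y,w)$, respectively. Expanding \eqref{YBE} in $\C S_3$ and in $\H_3$ gives
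\begin{align}
\alpha b'\alpha''&=\alpha\alpha'b''+b\alpha'\alpha'',\label{S}\\
(r+u)(r''+u)(r'-1)&=(u+1)(r'+u)(rr''-1).\label{H}
\end{align}
The two three--dimensional modules give, for $f=f_+$ and for $f=f_-$,
\begin{align}
\alpha f'\alpha''+b\alpha'b''&=f\alpha'f'',\label{M1}\\
\alpha f'b''+b\alpha'\alpha''&=\alpha b'f'',\label{M2}\\
bf'\alpha''+\alpha\alpha'b''&=fb'\alpha''.\label{M3}
\end{align}
So \eqref{YBE} is equivalent to \eqref{S}--\eqref{M3}. We distinguish three cases.

\smallbreak
\noindent{\bf Case $\alpha=0$.} Every equation except \eqref{H} holds identically. This gives (I).

\smallbreak
\noindent{\bf Case $\alpha\ne0$, $b=0$.} Normalize $\alpha=1$. Equation \eqref{M1} reads $f'=ff''$, so $r'=rr''$. Then \eqref{H} reduces to
$$
u\,(r'-1)(r-1)(r''-1)=0,
$$
whence $r=1$. Thus $g$ is a scalar function with $g'=gg''$, so $g=\varphi(x)/\varphi(y)$. This gives (II).

\smallbreak
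\noindent{\bf Case $\alpha b\neq0$.} Normalize $\alpha=1$. Equation \eqref{S} reads $b'=b+b''$, so $b=\xi(x)-\xi(y)$. Write $f=1+\mu b$. Equations \eqref{M2} and \eqref{M3} become $\mu'=\mu''$ and $\mu'=\mu$, so $\mu$ is constant. Then \eqref{M1} gives $\mu^2=1$.

If $f_+$ and $f_-$ had opposite values of $\mu$, we would have $r=(1+\mu b)/(1-\mu b)$. Equation \eqref{H} would then reduce to $(1-u)^2\,bb'b''=0$, which is false. Hence $f_+=f_-$, and \eqref{H} holds. This gives (III).
\end{proof}

A solution is \emph{regular} if $R(x,x)=1$. This is the usual condition for the transfer matrix to generate a nearest--neighbour Hamiltonian. It excludes family (I), so we obtain the following.

\begin{corollary}\label{regular}
Every regular solution lies in the span of $1$, $E$ and $(1-E)T$. Up to scalar multiples and additive constants, its Hamiltonian density is $E_i$ or $(1-E_i)T_i\pm E_i$.
\end{corollary}

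Solutions of type (III) occur in the multiplicity models of Z. Maassarani \cite{Ma}.

\subsection{}
Now let $u,\A,\B$ be indeterminates again. Put
$$
R_i(x)=T_i+\frac{(u-1)x}{1-x}\,E_i .
$$
This belongs to family (I), with $g$ the usual Baxterization of the Hecke generator. Hence
\begin{equation}\label{mult}
R_i(x)R_{i+1}(xy)R_i(y)=R_{i+1}(y)R_i(xy)R_{i+1}(x).
\end{equation}
Elements of this form were used for Yokonuma--Hecke algebras by W. Cui \cite{Cu}.

We shall follow the argument of E. Sklyanin \cite{Sk}, in the algebraic form of A. Isaev and O. Ogievetsky \cite{IO}. What it needs is the next identity. Its case $c=0$ is a property pointed out in \cite[Section 7.1]{AJ}.

\begin{lemma}\label{cross}
Let $m\ge2$, let $c$ be a scalar with $\A+c\B\ne0$, and put $\tilde c=-c\lambda^2\A/(\A+c\B)$. Then, for all $Y\in\E_m$,
$$
\varrho_{m+1}\big((T_m+cE_m)\,Y\,(T_m^{-1}+\tilde cE_m)\big)=\varrho_m(Y).
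$$
\end{lemma}

\begin{proof}
Write $T,E,T',E'$ for $T_m,E_m,T_{m-1},E_{m-1}$, and $\varrho$ for $\varrho_{m+1}$. Both sides are $\E_{m-1}$--bimodule maps of $Y$. By (ii), we may assume $Y\in\{1,E',T',E'T'\}$. For these four elements, $TYT^{-1}$ equals respectively
$$
1,\qquad T'^{-1}ET',\qquad T'^{-1}TT',\qquad T'^{-1}ETT' .
$$
Hence $\varrho(TYT^{-1})=\varrho_m(Y)$.

Put $Y^\flat=1,\ E',\ E'T',\ E'T'$ respectively. We claim that
$$
\varrho(TYE)=\A\,Y^\flat,\qquad\varrho(EYT^{-1})=\lambda^2\A\,Y^\flat,\qquad\varrho(EYE)=\B\,Y^\flat .
$$
For $Y=1$ this is (iii) and \eqref{Adef}. For $Y=T'$ it follows from the identities
$$
TT'E=E'TT',\qquad ET'T^{-1}=T'T^{-1}E',\qquad ET'E=E'ET' .
$$
For $Y=E'$ and $Y=E'T'$ it holds because $E'E$ commutes with $T$ and $T'$, and $YE=E'EY$.

The left--hand side of the lemma is therefore $\varrho_m(Y)+(\tilde c\A+c\lambda^2\A+c\tilde c\B)\,Y^\flat$. The coefficient of $Y^\flat$ is zero by the choice of $\tilde c$.
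\end{proof}

Fix non--zero scalars $\xi_1,\dots,\xi_n$. Define $K_1(x)=1$ and
$$
K_{k+1}(x)=R_k(x/\xi_k)\,K_k(x)\,R_k(x\xi_k)\in\E_{k+1}.
$$
The \emph{transfer matrix} is $t(x)=\varrho_{n+1}\big(K_{n+1}(x)\big)\in\E_n$.

\begin{theorem}\label{transfer}
For all $n\geq1$, we have $t(x)t(y)=t(y)t(x)$.
\end{theorem}

\begin{proof}
We first prove, by induction on $k$, the reflection equation
\begin{equation}\label{RE}
R_k(x/y)K_k(x)R_k(xy)K_k(y)=K_k(y)R_k(xy)K_k(x)R_k(x/y).
\end{equation}
It holds for $k=1$ because $\E_2$ is commutative. For the inductive step, write $r=R_k$, $s=R_{k+1}$, $K=K_k$ and $\xi=\xi_k$, and note that $s$ commutes with $K$. We use \eqref{mult} twice, then \eqref{RE}, then \eqref{mult} twice again:
\begin{align*}
&s(x/y)\,r(x/\xi)K(x)r(x\xi)\,s(xy)\,r(y/\xi)K(y)r(y\xi)\\
&\quad=r(y/\xi)s(x/\xi)\,\big[r(x/y)K(x)r(xy)K(y)\big]\,s(x\xi)r(y\xi)\\
&\quad=r(y/\xi)s(x/\xi)\,\big[K(y)r(xy)K(x)r(x/y)\big]\,s(x\xi)r(y\xi)\\
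&\quad=r(y/\xi)K(y)r(y\xi)\,s(xy)\,r(x/\xi)K(x)r(x\xi)\,s(x/y).
\end{align*}
This is \eqref{RE} for $k+1$.

Now write $K=K_{n+1}$, $R=R_{n+1}$ and $\Phi=\varrho_{n+1}\varrho_{n+2}$. By Lemma \ref{cross}, there is an element $\tilde R$ of the commutative algebra generated by $T_{n+1}$ and $E_{n+1}$ such that
$$
\varrho_{n+2}\big(R(xy)\,Y\tilde R\big)=\varrho_{n+1}(Y)\qquad\text{for all }Y\in\E_{n+1}.
$$
Therefore
$$
t(y)t(x)=\Phi\big(K(y)R(xy)K(x)\tilde R\big),\qquad t(x)t(y)=\Phi\big(K(x)R(xy)K(y)\tilde R\big).
$$
By \eqref{RE}, the two arguments of $\Phi$ are conjugate by $R(x/y)$. By (iii), $\Phi$ is invariant under this conjugation.
\end{proof}

\section{Side comments}

\subsection{}
The Gram matrix of Proposition \ref{posK} is also that of the skein module of the ball with $2n$ marked points. So the same argument applies to a link $L$ with an $n$--bridge presentation. If $F(L)=F(U_n)$, then the two trivial tangles of the presentation have the same skein class, up to a power of $a$. Thus Theorem \ref{main} would extend from the braid index to the bridge number if this class determined a trivial tangle. We have not been able to prove that it does. The analogous question for the Kauffman bracket is studied in \cite{Kw}.

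\subsection{}
The invariants of tied links constructed in \cite{AJK} include an extension of the Kauffman polynomial, so Theorem \ref{main} applies to it. On the Homflypt side, Theorem \ref{equiv} shows that ties do not help on closed pure braids. If $P$ fails to detect $U_n$ there, then so does $\bar\Delta$, and both fail on the closure of a Brunnian braid.

\end{document}
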